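\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Met}{\mathcal M}
\newcommand{\TT}{\mathcal T_{\mathrm{TT}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The constrained entropy Hessian]
{A Short Computation of the Constrained\\
Entropy Hessian at a Hyperbolic Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

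\begin{abstract}
Let $g_0$ be a hyperbolic metric on a closed manifold of dimension
$n\geq3$. Wang and Zhu diagonalized the Hessian at $g_0$ of volume
entropy on the metrics of scalar curvature $-n(n-1)$ and found its sign
on every mode. We give a short proof of their theorem. Contracting a
transverse-traceless eigentensor twice with the gradient of $\cosh r$
produces a scalar eigenfunction. The resulting equation for the
geodesic correlation function is solved by the addition formula for
$\tanh$. We also shorten the proofs of the local entropy bound in
dimension three and of the existence of saddles in higher dimensions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $M^n$, $n\geq3$, be a closed connected manifold with a metric $g_0$
of curvature $-1$. The volume entropy of a metric $g$ on $M$ measures
the growth of balls in the universal cover:
\[
 h(g)=\lim_{R\to\infty}R^{-1}\log\Vol B_{\widetilde g}(\widetilde x,R).
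\]
Thus $h(g_0)=n-1$. For $n=3$, Agol--Storm--Thurston conjectured that
$\Sc_g\geq-6$ forces $h(g)\leq2$ (see \cite[Conjecture~12.2]{AST}).
Kazaras--Song--Xu found counterexamples and asked whether the
conjecture survives in a $C^\infty$ neighborhood of $g_0$
(see \cite{KSX}). Wang--Zhu showed that it does, and that its analogue
can fail when $n\geq4$ (see \cite{WZ}). Both facts come from their main
theorem, which determines the Hessian of $h$ at $g_0$ on
\[
 \Met=\{g:\Sc_g\equiv-n(n-1)\}.
\]
Our purpose is to give a simpler proof of that theorem.

We keep the notation of \cite{WZ}. Operators without a subscript belong
to $g_0$, with $\delta S=-\nabla^iS_{ij}$, $\Delta=\nabla^*\nabla$, and
$P=\Delta-2$. A smooth symmetric two-tensor $S$ is
transverse-traceless (TT) if $\tr S=0$ and $\delta S=0$. These tensors
form the space $\TT$. The unit tangent bundle $SM$ carries the geodesic
flow $\phi_t$, the Liouville probability measure $m_0$, and the
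functions $S^\vee(x,v)=S_x(v,v)$. We write $\|S^\vee\|$ for the norm in
$L^2(SM,m_0)$. The constrained Hessian is
\[
 \cH(S,S)=\left.\frac{d^2}{ds^2}\right|_0h(g_s),
\]
where $g_s$ is a smooth curve in $\Met$ through $g_0$ with velocity
$S\in\TT$. Section~\ref{sec:hessian} shows that this is well defined
and that only diffeomorphism directions are left out.

For $\Re z>0$, the beta integral gives
\begin{equation}\label{eq:J}
 J(z):=\int_{\mathbb R}(\cosh t)^{-z}\,dt
 =\sqrt\pi\,\frac{\Gamma(z/2)}{\Gamma((z+1)/2)}.
\end{equation}
For $\lambda\geq n$, define $p,q\in\mathbb C$ and $\kappa_n(\lambda)$ by
\begin{equation}\label{eq:kappa}
 p+q=n+3,\qquad pq=\lambda+2n,\qquad
 \kappa_n(\lambda)=\frac{J(p)J(q)}{J(n+3)}.
\end{equation}
The numbers $p,q$ are called $a\pm\mu$ in \cite{WZ}. Since $p-3$ and
$q-3$ have sum $n-3\geq0$ and product $\lambda-n\geq0$, we have
$\Re p,\Re q\geq3$.

\begin{theorem}[Wang--Zhu]\label{thm:main}
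Let $n\geq3$. The space $\TT$ has an $L^2$-orthogonal basis of
eigentensors of $\Delta$, and such a basis diagonalizes $\cH$.
Each eigenvalue satisfies $\lambda\geq n$, and on its eigenspace
\[
 \cH(S,S)=\frac{(\lambda-2)(n-1)}{8}
 \Bigl(\kappa_n(\lambda)-\frac{n+2}{n-1}\Bigr)\|S^\vee\|^2.
\]
On $[n,\infty)$, the multiplier $\kappa_n$ decreases strictly to zero.
\begin{itemize}
\item If $n=3$, then $\cH(S,S)<0$ for every nonzero $S\in\TT$.
\item If $n\geq4$, then $\kappa_n$ takes the value $(n+2)/(n-1)$ at a
single point $\lambda_*(n)>n$. The eigenspaces below, at, and above
$\lambda_*(n)$ span the positive space, the kernel, and the negative
space of $\cH$, respectively. The first two have finite dimension, and
the third has infinite dimension.
\end{itemize}
\end{theorem}

As in \cite{WZ}, we start from Flaminio's variation formula, which
expresses the fixed-volume Hessian as a covariance along the geodesic
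flow. The problem is to evaluate that covariance. Pollicott and
Flaminio studied it through representation theory
(see \cite{Pollicott} and \cite{Flaminio}); we use none of their
estimates. Wang--Zhu compute the tensor divergence and Laplacian in a
polar frame to get an equation for the correlation function. They
treat its singular point by a contraction argument, verify an integral
representation of the hypergeometric solution, and change variables to
reach a convolution.

Two observations replace these steps.
\begin{itemize}
\item If $S\in\TT$ and $\Delta S=\lambda S$, then
$S(\nabla\cosh r,\nabla\cosh r)$ is a \emph{scalar} eigenfunction on
$\mathbb H^n$. So the tensor equations never have to be written in
polar coordinates.
\item For the convolution $\cosh^{-p}*\cosh^{-q}$, the correlation
equation is the addition formula for $\tanh$.
\end{itemize}
The first is an instance of the ambient description of TT tensors used
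in physics (see \cite{Fronsdal}). The convolution is a form of the
classical integral for spherical functions (see \cite{Koornwinder}).
Integrating it by Fubini's theorem, and reading monotonicity from an
infinite product, are steps that we keep from \cite{WZ}. The rest of
the argument also becomes shorter. A single identity gives the second
variation of volume, and we need neither the pseudodifferential
calculus nor the exponential mixing theorem invoked in \cite{WZ}.

We then recover the two geometric consequences in \cite{WZ}.

\begin{corollary}\label{cor:three}
Let $n=3$. If $g$ is sufficiently $C^\infty$-close to $g_0$ and
$\Sc_g\geq-6$, then $h(g)\leq2$. Among these metrics, exactly the
pullbacks of $g_0$ by diffeomorphisms have entropy $2$.
\end{corollary}

Recall that the Codazzi equation for $S$ is
$\nabla_iS_{jk}=\nabla_jS_{ik}$.

\begin{corollary}\label{cor:saddle}
Let $n\geq4$, and suppose that the Codazzi equation on $(M,g_0)$ has a
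nonzero trace-free solution. Then $\Met$ contains smooth curves
$g_s^\pm$ through $g_0$ with $h(g_s^-)<n-1<h(g_s^+)$ for small $s\ne0$.
In each dimension $n\geq4$, some closed hyperbolic manifold satisfies
this hypothesis.
\end{corollary}

Section~\ref{sec:hessian} reduces the Hessian to a covariance, and
Section~\ref{sec:spectrum} proves the standard facts on the TT
spectrum. Section~\ref{sec:correlation} contains the two observations.
Section~\ref{sec:multiplier} finishes the proof of
Theorem~\ref{thm:main}. Sections~\ref{sec:three} and~\ref{sec:saddle}
concern only the corollaries.

\medskip
\noindent\textbf{AI Declaration Statement.}
This note was written by an AI system.

\section{The Hessian on the scalar-curvature constraint}
\label{sec:hessian}

Put $V_0=\Vol(M,g_0)$. For trace-free $A$ and $S$, the functions
$A^\vee$ and $S^\vee$ have mean zero. Their correlation function and
covariance are
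\[
 \begin{gathered}
 C_{A,S}(t)=\int_{SM}A^\vee\,(S^\vee\circ\phi_t)\,dm_0,\\
 \Cov_0(A^\vee,S^\vee)=\lim_{T\to\infty}
 \int_{-T}^T\Bigl(1-\frac{|t|}T\Bigr)C_{A,S}(t)\,dt.
 \end{gathered}
\]
If $C_{A,S}\in L^1(\mathbb R)$, the covariance is its integral.
The means of $v_1^2v_2^2$ and $v_1^4$ on the unit sphere are
$1/(n(n+2))$ and $3/(n(n+2))$, so
\begin{equation}\label{eq:fiber}
 C_{A,S}(0)=\frac{2}{n(n+2)V_0}\ip{A}{S}_{L^2}.
\end{equation}

The proof of Theorem~\ref{thm:main} takes only the following statement
from dynamics.

\begin{proposition}\label{prop:flaminio}
Let $\widehat g_s$ be a smooth curve of metrics of volume $V_0$ that
passes through $g_0$ with velocity $S\in\TT$. Then $h(\widehat g_s)$ is
smooth near $s=0$, its first derivative at $0$ vanishes, and
\[
 \left.\frac{d^2}{ds^2}\right|_0h(\widehat g_s)
 =\frac{n-1}{8}\Cov_0\bigl((PS)^\vee,S^\vee\bigr).
\]
\end{proposition}

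The three assertions are \cite[Theorem~2]{KKPW},
\cite[Theorem~3]{KKW}, and \cite[Proposition~5.1.1]{Flaminio},
specialized to this setting. They are stated there for topological
entropy, which equals $h$ in negative curvature (see \cite{Manning}).

We also use the classical linearizations (see \cite[Section~1.K]{Besse})
\begin{align}
 D\Sc_g(H)&=\Delta_g\tr_gH+\delta_g\delta_gH-\ip{\Ric_g}{H}_g,
 \label{eq:DSc}\\
 D\Ric_{g_0}(S)&=\tfrac12\Delta S-nS\qquad(S\in\TT).
 \label{eq:DRic}
\end{align}
Split the velocity at $g_0$ of a curve in $\Met$ as
$S+\mathcal L_Xg_0$ with $\delta S=0$ (see \cite[Chapter~4]{Besse}).
Then $0=D\Sc_{g_0}(S)=(\Delta+n-1)\tr S$, so $S\in\TT$.

Conversely, $D\Sc_{g_0}$ vanishes on TT tensors, and
$f\mapsto D\Sc_{g_0}(fg_0)=(n-1)(\Delta+n)f$ is invertible. For small
TT tensors $S$ of class $C^{5,1/2}$, the implicit function theorem
therefore gives functions $w(S)\in C^{5,1/2}$, depending smoothly on
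$S$, with $w(0)=1$ and $Dw(0)=0$, such that
\begin{equation}\label{eq:G}
 G(S)=w(S)(g_0+S)
\end{equation}
has scalar curvature $-n(n-1)$. If $S\in\TT$, elliptic regularity makes
$s\mapsto G(sS)$ a smooth curve in $\Met$ with velocity $S$.

\begin{proposition}\label{prop:hessian}
Along any smooth curve $g_s$ in $\Met$ through $g_0$ with velocity
$S\in\TT$, the first derivative of entropy at $0$ vanishes, and the
second is
\begin{equation}\label{eq:hessian}
 \cH(S,S)=\frac{n-1}{8}\Cov_0\bigl((PS)^\vee,S^\vee\bigr)
 -\frac{n+2}{8}\,C_{PS,S}(0).
\end{equation}
\end{proposition}

\begin{proof}
Let $V(s)=\Vol(M,g_s)$ and $E_s=\Ric_{g_s}+(n-1)g_s$. Integrating the
equation $D\Sc_{g_s}(\dot g_s)=0$ shows, by \eqref{eq:DSc}, that
$\Ric_{g_s}$ is $L^2(g_s)$-orthogonal to $\dot g_s$. Hence
\[
 2(n-1)V'(s)=\int_M\ip{E_s}{\dot g_s}_{g_s}\,dV_{g_s}.
\]
Now $E_0=0$, and $\dot E_0=\frac12PS$ by \eqref{eq:DRic}. Thus
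$V'(0)=0$ and $4(n-1)V''(0)=\ip{PS}{S}_{L^2}$.
Proposition~\ref{prop:flaminio} applies to
$\widehat g_s=(V_0/V(s))^{2/n}g_s$, and
$h(g_s)=(V_0/V(s))^{1/n}h(\widehat g_s)$. Both factors are stationary
at $0$. By \eqref{eq:fiber}, the first factor contributes
\[
 -\frac{n-1}{nV_0}V''(0)=-\frac{\ip{PS}{S}_{L^2}}{4nV_0}
 =-\frac{n+2}{8}\,C_{PS,S}(0)
\]
to the second derivative.
\end{proof}

\section{The TT spectrum}\label{sec:spectrum}

The next facts are well known (see \cite[Chapter~12]{Besse} and
\cite{BEM}), and their proofs are brief.

\begin{proposition}\label{prop:spectrum}
Every $S\in\TT$ is an $L^2$-orthogonal sum $\sum_\lambda S_\lambda$
with $S_\lambda\in\TT$ and $\Delta S_\lambda=\lambda S_\lambda$.
The TT eigenvalues have finite multiplicity and form an unbounded
subset of $[n,\infty)$ with no finite accumulation point.
\end{proposition}

\begin{proof}
For trace-free $S$, commuting derivatives at curvature $-1$ gives
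\[
 \delta\Delta S=(\Delta+n+1)\delta S,\qquad
 \nabla^i\nabla_jS_{ik}=\nabla_j\nabla^iS_{ik}-nS_{jk}.
\]
Expand $S\in\TT$ in the eigenspaces of the elliptic operator $\Delta$
on all trace-free symmetric tensors. The series $\sum S_\lambda$
converges smoothly. By the first identity, the forms $\delta S_\lambda$
lie in distinct eigenspaces of $\Delta$. Their sum is zero, so each is
zero. The second identity and an integration by parts give
\begin{equation}\label{eq:bochner}
 \ip{(\Delta-n)S}{S}_{L^2}
 =\tfrac12\|\nabla_iS_{jk}-\nabla_jS_{ik}\|_{L^2}^2\geq0
 \qquad(S\in\TT).
\end{equation}

It remains to see that $\dim\TT=\infty$. In a chart where
$g_0=\Omega^2|dx|^2$, take the vectors of constant-coefficient
operators
\[
 Y=(\partial_2,-\partial_1,0,\dots,0),\qquad
 Z=(\partial_1\partial_3,\ \partial_2\partial_3,\
 -\partial_1^2-\partial_2^2,\ 0,\dots,0).
\]
They satisfy $\partial\cdot Y=\partial\cdot Z=Y\cdot Z=0$. For a test
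function $\chi$, the tensor $(Y_iZ_j+Z_iY_j)\chi$ is therefore TT for
$|dx|^2$. By conformal covariance of the TT equations, its product with
$\Omega^{2-n}$ lies in $\TT$. This linear map is injective, because
$Y_1Z_1\chi=\partial_1\partial_2\partial_3\chi$ determines a compactly
supported $\chi$.
\end{proof}

\section{Scalar reduction of the correlation function}
\label{sec:correlation}

\begin{lemma}\label{lem:scalar}
Let $S$ be a TT tensor on $\mathbb H^n$ with $\Delta S=\lambda S$.
Fix $x\in\mathbb H^n$ and put $c=\cosh\dist(x,\cdot)$. Then the
function $u=S(\nabla c,\nabla c)$ satisfies $\Delta u=(\lambda-2)u$.
\end{lemma}

\begin{proof}
Since $\Hess c=c\,g_0$, in an orthonormal frame we have
\[
 \nabla_ku=(\nabla_kS)(\nabla c,\nabla c)+2c\,S(e_k,\nabla c).
\]
Taking the divergence gives
\[
 -\Delta u=-(\Delta S)(\nabla c,\nabla c)-4c\,(\delta S)(\nabla c)
 +2u+2c^2\tr S=(2-\lambda)u.\qedhere
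\]
\end{proof}

Write $f_z(t)=(\cosh t)^{-z}$, and let $*$ denote convolution on
$\mathbb R$.

\begin{lemma}\label{lem:convolution}
If $\Re p,\Re q>0$, then $F=f_p*f_q$ satisfies
\begin{equation}\label{eq:ode}
 F''+(p+q)\coth t\,F'+pq\,F=0\qquad(t>0).
\end{equation}
\end{lemma}

\begin{proof}
For $r+s=t$, the addition formula reads
\[
 1+\tanh r\tanh s=\coth t\,(\tanh r+\tanh s).
\]
Multiply by $pq\,f_p(r)f_q(s)$ and integrate in $r$ with $t$ fixed.
Since $f_z'=-zf_z\tanh$, the result is
\[
 pq\,f_p*f_q+f_p'*f_q'=-\coth t\,\bigl(q\,f_p'*f_q+p\,f_p*f_q'\bigr).
\]
Both factors decay exponentially with all their derivatives, so a
derivative of $F$ may be placed on either one. This gives
\eqref{eq:ode}.
\end{proof}

\begin{proposition}\label{prop:correlation}
Let $S\in\TT$ satisfy $\Delta S=\lambda S$ with $\lambda\geq n$, and
let $A$ be smooth and trace-free. With $p,q$ as in \eqref{eq:kappa},
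\[
 C_{A,S}=C_{A,S}(0)\,\varphi_\lambda,\qquad
 \varphi_\lambda:=\frac{f_p*f_q}{J(n+3)}.
\]
\end{proposition}

\begin{proof}
Lift $A$ and $S$ to $\mathbb H^n$. In polar coordinates $(t,v)$ about
$x$, the function in Lemma~\ref{lem:scalar} is
$u=\sinh^2t\;S^\vee(\phi_t(x,v))$, and its eigenvalue equation is
\[
 \partial_t^2u+(n-1)\coth t\,\partial_tu
 -\frac{\Delta_{S^{n-1}}u}{\sinh^2t}+(\lambda-2)u=0.
\]
The function $v\mapsto A_x(v,v)$ is a spherical harmonic of degree two,
with eigenvalue $2n$. Multiply by it and integrate over $(x,v)\in SM$.
Writing $C=C_{A,S}$, we find that $R=\sinh^2t\;C$ satisfies
\[
 R''+(n-1)\coth t\,R'+\Bigl(\lambda-2-\frac{2n}{\sinh^2t}\Bigr)R=0.
\]
After expanding and dividing by $\sinh^2t$, this becomes
\[
 C''+(n+3)\coth t\,C'+(\lambda+2n)C=0,
\]
which is \eqref{eq:ode}. So
$(\sinh t)^{n+3}(C'\varphi_\lambda-C\varphi_\lambda')$ is constant for
$t>0$, and letting $t\to0$ shows that the constant is zero. Two
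solutions with zero Wronskian are proportional, and
$\varphi_\lambda(0)=J(p+q)/J(n+3)=1$. Hence $C=C(0)\varphi_\lambda$ for
$t\geq0$. Finally, both sides are even: for $C$, use the flip
$v\mapsto-v$.
\end{proof}

Since $\Re p,\Re q\geq3$, Fubini's theorem gives
\begin{equation}\label{eq:integral}
 \int_{\mathbb R}\varphi_\lambda\,dt=\kappa_n(\lambda),\qquad
 \int_{\mathbb R}|\varphi_\lambda|\,dt\leq\frac{J(3)^2}{J(n+3)}.
\end{equation}
In particular, a TT eigentensor has
$\Cov_0(S^\vee,S^\vee)=\kappa_n(\lambda)\|S^\vee\|^2$, which is the
covariance formula of \cite[Theorem~1.3]{WZ}.

\section{The multiplier and its threshold}\label{sec:multiplier}

\subsection{Monotonicity and decay}
By \eqref{eq:J} and Stirling's formula,
\begin{equation}\label{eq:J-facts}
 J(z)=\frac{z+1}{z}J(z+2),\qquad
 J(z)\sim\sqrt{2\pi/z}\quad(|z|\to\infty,\ \Re z>0).
\end{equation}
For large $\lambda$ we have $|p|^2=|q|^2=\lambda+2n$, so
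$\kappa_n(\lambda)\to0$. Next, apply the recurrence $N$ times and use
$J(p+2N)J(q+2N)\sim\pi/N$:
\[
 \begin{aligned}
 J(p)J(q)&=\lim_{N\to\infty}\frac\pi N\prod_{k=0}^{N-1}
 \frac{(p+2k+1)(q+2k+1)}{(p+2k)(q+2k)}\\
 &=\lim_{N\to\infty}\frac\pi N\prod_{k=0}^{N-1}
 \Bigl(1+\frac{n+4+4k}{\lambda+2n+2k(n+3+2k)}\Bigr).
 \end{aligned}
\]
The limit is positive, since $J$ has no zeros. Each factor decreases
strictly in $\lambda$. For $\lambda'>\lambda$, the ratio
$\kappa_n(\lambda')/\kappa_n(\lambda)$ is thus at most the ratio of the
factors with $k=0$, which is less than $1$.

\subsection{The value at $\lambda=n$}
Here $\{p,q\}=\{3,n\}$. The recurrence, started from $J(1)=\pi$ and
$J(2)=2$, gives $J(3)=\pi/2$ and
\begin{equation}\label{eq:low}
 \kappa_3(3)=\frac{15\pi^2}{64}<\frac52,\qquad
 \kappa_4(4)=\frac{32}{15}>2.
\end{equation}
For $n\geq5$, use $J(n+3)<J(n+2)$ to get
\begin{equation}\label{eq:high}
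 \kappa_n(n)>\frac\pi2\cdot\frac{J(n)}{J(n+2)}
 >\frac32\cdot\frac{n+1}{n}>\frac{n+2}{n-1}.
\end{equation}
The last inequality is $n^2>4n+3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand $S\in\TT$ by Proposition~\ref{prop:spectrum}. By
\eqref{eq:fiber}, $S^\vee=\sum S_\lambda^\vee$ in $L^2(SM,m_0)$ and
$C_{PS,S_\lambda}(0)=(\lambda-2)\|S_\lambda^\vee\|^2$. Since $\phi_t$
preserves $m_0$, Proposition~\ref{prop:correlation} gives, for every $t$,
\[
 C_{PS,S}(t)=\sum_\lambda(\lambda-2)\|S_\lambda^\vee\|^2\,
 \varphi_\lambda(t).
\]
The coefficients are nonnegative and have the finite sum $C_{PS,S}(0)$.
By \eqref{eq:integral}, the series converges in $L^1(\mathbb R)$.
Integrate it term by term and substitute in \eqref{eq:hessian}:
\begin{equation}\label{eq:diagonal}
 \boxed{\cH(S,S)=\frac{n-1}{8}\sum_\lambda(\lambda-2)
 \Bigl(\kappa_n(\lambda)-\frac{n+2}{n-1}\Bigr)\|S_\lambda^\vee\|^2.}
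\end{equation}
This is the asserted diagonalization. We have $\lambda-2>0$, and the
continuous function $\kappa_n$ decreases strictly to zero. By
\eqref{eq:low} and \eqref{eq:high}, it starts below $(n+2)/(n-1)$ when
$n=3$ and above it when $n\geq4$. In the first case every coefficient
in \eqref{eq:diagonal} is negative. In the second, the coefficient
changes sign exactly once, at some $\lambda_*(n)>n$. The dimension
statements follow from Proposition~\ref{prop:spectrum}.
\end{proof}

\section{The local bound in dimension three}\label{sec:three}

Let $n=3$. We put the conformal class of a metric in TT gauge, in the
spirit of Koiso's decomposition (see \cite{Koiso}). The map $G$ of
\eqref{eq:G} then serves both as a chart for the constraint and as the
conformal normalization.

\begin{lemma}\label{lem:gauge}
Let $\varepsilon>0$. If $g$ is sufficiently $C^\infty$-close to $g_0$,
then some pullback of $g$ is conformal to $g_0+S$, where $S\in\TT$ and
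$\|S\|_{H^{24}}<\varepsilon$.
\end{lemma}

\begin{proof}
For a small vector field $X$, put $\psi_X(x)=\exp_xX(x)$ and
\[
 S(g,X)=\frac{3\,\psi_X^*g}{\tr\psi_X^*g}-g_0.
\]
This tensor is trace-free. Near $(g_0,0)$, it defines a $C^1$ map
$C^{26,1/2}\times C^{25,1/2}\to C^{24,1/2}$. At that point, the
linearization of $\delta S(g,X)$ in $X$ is $\delta$ applied to the
trace-free part of $\mathcal L_Xg_0$. This operator is elliptic and
self-adjoint. Its kernel consists of conformal Killing fields, which
vanish because $\Ric_{g_0}<0$. The implicit function theorem solves
$\delta S(g,X)=0$ with $X$ depending continuously on $g$ and $X=0$ at
$g_0$. For smooth $g$, elliptic regularity makes $X$ smooth.
\end{proof}

We need one more result from dynamics: near a smooth transitive Anosov
vector field, topological entropy is a $C^3$ function on the Banach
space of $C^4$ vector fields (see the proof of \cite[Theorem~2]{KKPW},
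and \cite{Contreras}). The geodesic field of $g$, projected radially to
$SM$, is a smooth function of the one-jet of $g$. So $h\circ G$ is
$C^3$ near zero in the $C^{5,1/2}$ norm. We control its Taylor
remainder by interpolation, as in \cite{WZ}; the method appears earlier
in \cite{GKL} and \cite{Humbert}.

\begin{proof}[Proof of Corollary~\ref{cor:three}]
By \eqref{eq:diagonal} and \eqref{eq:low}, there is $\eta>0$ with
$\cH(S,S)\leq-4\eta\|S\|_{L^2}^2$ on $\TT$. Taylor's formula, the
embedding $H^8\subset C^{5,1/2}$, and the interpolation inequality
$\|S\|_{H^8}^3\leq\|S\|_{L^2}^2\|S\|_{H^{24}}$ give a constant $K$ with
\begin{equation}\label{eq:taylor}
 h(G(S))\leq2-2\eta\|S\|_{L^2}^2+K\|S\|_{H^8}^3
 \leq2-\eta\|S\|_{L^2}^2
\end{equation}
for all $S\in\TT$ that are small in $H^{24}$.

By Lemma~\ref{lem:gauge}, after a pullback we may assume that
$g=u^4G(S)$ with such an $S$ and $u>0$. The hypothesis $\Sc_g\geq-6$
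reads $8\Delta_{G(S)}u-6u\geq-6u^5$, or
\[
 \bigl(8\Delta_{G(S)}+6u(u+1)(u^2+1)\bigr)(u-1)\geq0.
\]
By the strong maximum principle, $u\equiv1$ or $\min u>1$. Entropy is
the growth rate of an orbit of the deck group, so it does not increase
when the metric increases. Therefore
\[
 h(g)\leq(\min u)^{-2}\,h(G(S))\leq2.
\]
By \eqref{eq:taylor}, equality forces $u\equiv1$ and $S=0$, that is,
$g=g_0$. Every pullback of $g_0$ is isometric to $g_0$ and so attains
equality.
\end{proof}

\section{Saddles in higher dimensions}\label{sec:saddle}

Wang--Zhu obtain Codazzi tensors from the bending classes of
Johnson--Millson (see \cite{JM}). The link between that cohomology and
the Codazzi equation goes back to Lafontaine (see \cite{Lafontaine},
and also \cite{BF}). The following analytic form of bending needs no
cohomology.

\begin{proposition}\label{prop:bending}
If $M$ contains a closed embedded totally geodesic hypersurface
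$\Sigma$, then $M$ carries a nonzero trace-free Codazzi tensor.
\end{proposition}

\begin{proof}
For any smooth function $f$, the Ricci identity shows that
$Lf=\Hess f-fg_0$ is Codazzi. Its trace is $-(\Delta+n)f$. Choose a
function $b$ that is smooth off $\Sigma$ and equals
$\sinh\dist(\cdot,\Sigma)$ near $\Sigma$. Then $Lb=0$ at the points of
$M\setminus\Sigma$ near $\Sigma$, so $Lb$ extends by zero to a smooth
Codazzi tensor $B$. Solve $-(\Delta+n)f=\tr B$ on $M$. The tensor
$B-Lf$ is trace-free and Codazzi.

Suppose that it is zero. Then $Lf=0$ along $\Sigma$, and the tangential
trace gives $(\Delta_\Sigma+n-1)(f|_\Sigma)=0$. So $b-f$ vanishes on
$\Sigma$, and $(\Delta+n)(b-f)=0$ elsewhere. The maximum principle
gives $b=f$. This is impossible, since $b$ is not differentiable along
$\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:saddle}]
Let $S^+\ne0$ be trace-free and Codazzi. A trace of the Codazzi
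equation gives $\delta S^+=0$. Equality holds in \eqref{eq:bochner}, so
$\Delta S^+=nS^+$. Let $S^-$ be a TT eigentensor with eigenvalue above
$\lambda_*(n)$. Theorem~\ref{thm:main} gives
$\cH(S^-,S^-)<0<\cH(S^+,S^+)$, and the first variations vanish. Hence
the curves $g_s^\pm=G(sS^\pm)$ have the stated property. In every
dimension, Millson constructed closed hyperbolic manifolds containing a
closed embedded totally geodesic hypersurface (see \cite{Millson}).
Proposition~\ref{prop:bending} applies to them.
\end{proof}

\end{document}
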